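\documentclass[letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RS}{\mathcal{R}_\Sigma}
\newcommand{\one}{\mathds{1}}

\title[Sharp Logarithmic Restriction Estimates]{Sharp eigenfunction restriction estimates for hypersurfaces of finite type in compact manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed manifold without conjugate points, and let $\Sigma$ be a hypersurface with which geodesics have contact of finite order. For all $2\leq p\leq\infty$ and in every dimension, we determine, up to constants, the $L^2(M)\to L^p(\Sigma)$ norm of the spectral projector onto a window of logarithmic width. The gain over the universal estimates is always $(\log\lambda)^{-1/2}$. Park obtained this gain for $2\leq p<4$ for curves of nonvanishing geodesic curvature in nonpositively curved surfaces, with the smaller gain $(\log\lambda)^{-1/8}$ at $p=4$. For $p=2$ we prove an estimate on an arbitrary closed manifold, in terms of the Morse index of the geodesics tangent to $\Sigma$.
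\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth closed Riemannian manifold of dimension $n\geq2$, $P=\sqrt{-\Delta_g}$, and $e_\lambda$ satisfies
\[
Pe_\lambda=\lambda e_\lambda,\qquad \|e_\lambda\|_{L^2(M)}=1.
\]
Let $\Sigma$ be a smooth compact hypersurface, possibly with boundary, contained in an embedded hypersurface $\tilde\Sigma\subset M$ without boundary. Write $\RS$ for restriction to $\Sigma$. We study
\[
N_p(\lambda,\delta)=\|\RS\circ\one_{[\lambda,\lambda+\delta]}(P)\|_{L^2(M)\to L^p(\Sigma)},
\]
which bounds $\|e_\lambda\|_{L^p(\Sigma)}$ for every $\delta>0$.

We start with what is known. For $\delta=1$ there are universal estimates, whose critical exponent is $p_c=\frac{2n}{n-1}$.

\begin{theorem}[Burq, G\'erard, and Tzvetkov \cite{BGT}, Hu \cite{Hu}]\label{T:universal}
For $\lambda\geq1$,
\[
N_p(\lambda,1)\lesssim
\begin{cases}
\lambda^{\frac{n-1}{4}-\frac{n-2}{2p}}, & 2\leq p\leq p_c,\\
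\lambda^{\frac{n-1}{2}-\frac{n-1}{p}}, & p_c\leq p\leq\infty.
\end{cases}
\]
\end{theorem}

For $p<p_c$ one can do better when geodesics cannot follow $\Sigma$ closely. Let $s$ be the locally defined signed distance to $\tilde\Sigma$. A unit-speed geodesic $\gamma$ with $\gamma(0)\in\Sigma$ has \emph{contact of order $j$} at $\gamma(0)$ if $s(\gamma(t))$ vanishes to order exactly $j+1$ at $t=0$. For an integer $\sigma\geq1$, we say that $\Sigma$ has \emph{type at most $\sigma$} if all contacts have order at most $\sigma$. Type $1$ means that the second fundamental form is definite, or, for $n=2$, that the geodesic curvature does not vanish. Set
\[
\rho_\sigma(p)=
\begin{cases}
\dfrac{(n-1)(\sigma+1)}{2(2\sigma+1)}-\dfrac{(n-2)(\sigma+1)+1}{(2\sigma+1)p}, & 2\leq p\leq p_c,\\[8pt]
\dfrac{n-1}{2}-\dfrac{n-1}{p}, & p_c\leq p\leq\infty.
\end{cases}
\]
For $\sigma=1$, the bound $N_p(\lambda,1)\lesssim\lambda^{\rho_\sigma(p)}$ is in \cite{BGT} when $n=2$ and in \cite{Hu} in general; see also Tataru \cite{Tat}, and Hassell and Tacy \cite{HT12}. Oh and Ryu \cite{OR} proved it for $n=2$ and all $\sigma$. The number $\rho_\sigma(2)=\frac{\sigma}{4\sigma+2}$ is the loss found by Comech \cite{Com} for Fourier integral operators with a fold on one side and a singularity of type $\sigma$ on the other.

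For $\delta=(\log\lambda)^{-1}$ the global geometry matters. In nonpositive curvature, sharp logarithmic gains for $L^p(M)$ norms are due to B\'erard \cite{Ber}, Hassell and Tacy \cite{HT15}, and Huang and Sogge \cite{HS}. Bonthonneau \cite{Bon} and C. Zhang \cite{CZ} extended them to manifolds without conjugate points. For restrictions in nonpositive curvature, Chen \cite{Chen} gained $(\log\lambda)^{-1/2}$ when $p>p_c$; see Z. Zhang \cite{ZZ} for noncompact manifolds. Geodesics in surfaces, with $p\leq 4$, were treated by Blair and Sogge \cite{BS}, Xi and Zhang \cite{XZ}, and Blair \cite{Bl18}.

The work closest to ours is that of Park \cite{Park}. For $n=2$, $\sigma=1$, and nonpositive curvature, he proved
\begin{equation}\label{Park}
N_p\Big(\lambda,\frac1{\log\lambda}\Big)\leq C_p\frac{\lambda^{\frac13-\frac1{3p}}}{(\log\lambda)^{\frac12}}\quad(2\leq p<4),\qquad
N_4\Big(\lambda,\frac1{\log\lambda}\Big)\leq C\frac{\lambda^{\frac14}}{(\log\lambda)^{\frac18}},
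\end{equation}
where $C_p\to\infty$ as $p\to4$. Oh and Ryu \cite{OR} later suggested that their estimates should improve by some power of $\log\lambda$ in negative curvature. Our main theorem gives the power $\frac12$ for every exponent, dimension and finite type.

\begin{theorem}\label{T:main}
Suppose that $M$ has no conjugate points and that $\Sigma$ has type at most $\sigma$. There is $C=C(M,g,\Sigma,\sigma)$ such that
\begin{equation}\label{main}
N_p(\lambda,\delta)\leq C\delta^{\frac12}\lambda^{\rho_\sigma(p)},\qquad 2\leq p\leq\infty,\quad\lambda\geq3,\quad(\log\lambda)^{-1}\leq\delta\leq1.
\end{equation}
In particular, $\|e_\lambda\|_{L^p(\Sigma)}\leq C\lambda^{\rho_\sigma(p)}(\log\lambda)^{-1/2}$.
\end{theorem}

Thus in \eqref{Park} the constants $C_p$ can be taken bounded, and $\frac18$ can be replaced by $\frac12$. The difficult exponent in Theorem \ref{T:main} is $p=2$, and there we can allow any manifold. Let $\iota(T)$ be the largest Morse index (the number of interior conjugate points, with multiplicity) of a geodesic segment of length at most $T+2$ which is somewhere tangent to $\tilde\Sigma$.

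\begin{theorem}\label{T:L2}
Let $M$ be any closed manifold and let $\Sigma$ have type at most $\sigma$. There are $C,c_0>0$ such that
\[
N_2(\lambda,T^{-1})\leq C\Big(\frac{1+\iota(T)}{T}\Big)^{\frac12}\lambda^{\frac{\sigma}{4\sigma+2}},\qquad 1\leq T\leq c_0\log\lambda.
\]
\end{theorem}

So the full gain at $p=2$ needs no assumption on geodesics that are never tangent to $\tilde\Sigma$. We also use Theorem \ref{T:main} to show that \eqref{main} is sharp on every manifold without conjugate points, at every large frequency.

\begin{corollary}\label{C:sharp}
In the setting of Theorem \ref{T:main}, suppose that some geodesic has contact of order $\sigma$ at an interior point of $\Sigma$, as is automatic for $\sigma=1$. There is $C_0$ such that, for all large $\lambda$,
\[
N_p(\lambda,\delta)\approx\delta^{\frac12}\lambda^{\rho_\sigma(p)},\qquad 2\leq p\leq\infty,\quad C_0(\log\lambda)^{-1}\leq\delta\leq1.
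\]
\end{corollary}

Neither hypothesis of Theorem \ref{T:main} can be omitted. On the round sphere, exact eigenfunctions saturate the estimates for $\delta=1$ \cite{BGT}. For $\Sigma=\{x_n=0\}$ in $\R^n/2\pi\mathbb Z^n$ and $\lambda\in\mathbb N$, the function $\sum_{0\leq j\leq\sqrt{\lambda\delta}}e^{i(\lambda x_1+jx_n)}$ shows that $N_2(\lambda,\delta)\gtrsim(\lambda\delta)^{1/4}$. Hence the gain $\delta^{1/2}$ over Theorem \ref{T:universal} can fail in infinite type. We do not determine the correct gain in that case. We also do not treat windows shorter than $(\log\lambda)^{-1}$, and our sharpness statement concerns spectral projectors rather than individual eigenfunctions.

\subsection*{Outline of the work}
In \S\ref{S:tools} we decompose dyadically in the frequency normal to $\Sigma$, as in \cite{Tat,Com,Park}. This reduces Theorem \ref{T:L2} to a bound for the mass of a quasimode in a layer around $\Sigma$ slightly thinner than $\lambda^{-1/2}$.

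We prove that bound in \S\ref{S:L2}. Like \cite{BS,CG,Bl26}, we follow small pieces of phase space for a logarithmic time. When $n\geq3$, two tangential visits of a geodesic to $\Sigma$ need not make almost orthogonal contributions. In a flat manifold, for instance, the uncertainty principle allows concentration in both layers if the two normals are perpendicular. The new ingredient is a pair of lemmas that replace almost orthogonality. Lemma \ref{L:gauss} bounds the total mass by the largest number of visits that are pairwise compatible with the uncertainty principle, and Lemma \ref{L:jacobi} bounds that number by $n-1+\iota(T)$.

In \S\ref{S:main} we deduce Theorem \ref{T:main} by the interpolation argument of Hassell and Tacy \cite{HT15}. Corollary \ref{C:sharp} is proved in \S\ref{S:sharp}.

\subsection*{Notation}
\begin{enumerate}
\item $A\lesssim B$ means $A\leq CB$, where $C$ depends only on $M,g,\Sigma,\sigma$ and fixed cutoffs. $A\approx B$ means $A\lesssim B\lesssim A$.
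\item $h=\lambda^{-1}$, which we may assume is small. Unlabelled norms and error terms are taken in $L^2$, or in the $L^2$ operator norm.
\item $U(t)=e^{-itP}$, and $\Phi_t$ is the Hamiltonian flow of $|\xi|_g$ on $T^*M\setminus0$.
\item For semiclassical calculus we follow Zworski \cite{Zw}.
\end{enumerate}

\section{Some Tools and Reductions for Theorem \ref{T:L2}}\label{S:tools}

Let $1\leq T\leq c_0\log\lambda$, with $c_0\in(0,\frac12)$ small, and put $\Theta=(1+\iota(T))/T$. We use the scales
\[
\epsilon=\frac1{50\sigma},\qquad w=h^{\frac12+\epsilon},\qquad r=h^{\frac12-4\epsilon},\qquad\theta_0=h^{\frac{\sigma}{2\sigma+1}},\qquad\theta_1=h^{-\epsilon}\theta_0.
\]
Since $\frac1{4\sigma+2}\geq8\epsilon$, we have
\begin{equation}\label{scales}
h^{\frac12-8\epsilon}\leq\theta_0\leq\theta_1\leq\tfrac13h^{\frac14},\qquad\theta_0^{2+\frac1\sigma}=h,\qquad h^\epsilon\leq T^{-1}\leq\Theta.
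\end{equation}

Fix a real $\beta\in\mathcal S(\R)$ with $\beta(0)=1$ and $\supp\widehat\beta\subset[-1,1]$. If $X,X'$ are self-adjoint, and $J$ and $X'J-JX$ are bounded, then Fourier inversion and Duhamel's formula give
\begin{equation}\label{quasi}
\|\beta(X'/w)J-J\beta(X/w)\|\lesssim w^{-1}\|X'J-JX\|.
\end{equation}

\subsection{Pseudodifferential operators}
For $\kappa\geq h^{1/2-\epsilon}$, let $S(\kappa)$ consist of the symbols with $|\partial^\alpha a|\leq C_\alpha\kappa^{-|\alpha|}$. On $\R^n$, $\Op$ denotes the semiclassical quantization that is Weyl in the first $n-1$ variables and left in the last one. On $M$ it is defined with a fixed partition of unity. Symbols in these classes give uniformly bounded operators, and the product of two such operators is $O(h^\infty)$ if the symbols have disjoint supports. We need the following standard form of Egorov's theorem (cf. \cite{BR}, \cite[Theorem 11.12]{Zw}).

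\begin{lemma}\label{L:egorov}
Let $r\leq\kappa\leq1$, and let $a\in S(\kappa)$ be supported in a fixed compact subset of $T^*M\setminus0$. If $c_0$ is small, then uniformly for $|t|\leq T$,
\[
U(-t)\Op(a)U(t)=\Op(a_t)+O(h^\infty),
\]
where $a_t\in S(h^\epsilon\kappa)$, $\supp a_t\subset\Phi_{-t}(\supp a)$, and $a_t-a\circ\Phi_t\in h^{1-2\epsilon}\kappa^{-2}S(h^\epsilon\kappa)$.
\end{lemma}

\begin{proof}
On compact sets $|\partial^\alpha\Phi_t|\leq C_\alpha e^{\Lambda|\alpha||t|}$ for a fixed $\Lambda$, by Gronwall's inequality (cf. \cite[Lemma 11.11]{Zw}). Choose $c_0$ so that $e^{\Lambda T}\leq h^{-\epsilon/2}$. Then $a\circ\Phi_t\in S(\kappa_t)$, where $\kappa_t=e^{-\Lambda|t|}\kappa$. The commutator expansion and Duhamel's formula give
\[
U(-t)\Op(a)U(t)=\Op(a\circ\Phi_t)+\int_0^tU(t'-t)\Op(e_{t'})U(t-t')\,dt'+O(h^\infty),
\]
with $e_{t'}\in h\kappa_{t'}^{-2}S(\kappa_{t'})$ supported in $\supp(a\circ\Phi_{t'})$. Apply the same formula to the integrand, and iterate. Each resulting symbol has been transported for total time $t$, and each iteration gains a factor $O(Th^{1-\epsilon}\kappa^{-2})=O(h^{1-2\epsilon}\kappa^{-2})=O(h^{6\epsilon})$. We take $a_t$ to be the asymptotic sum.
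\end{proof}

With this choice of $c_0$ we also have $|\partial^\alpha\Phi_t|\leq C_\alpha h^{-\epsilon|\alpha|}$ for $|t|\leq T$.

\subsection{Fermi coordinates}
Near a given point of $\Sigma$, take Fermi coordinates $x=(y,s)\in\R^{n-1}\times\R$ on an open set $\mathcal O$, with dual variables $\xi=(\eta,\zeta)$. Then $\tilde\Sigma\cap\mathcal O=\{s=0\}$ and $|\xi|_g^2=\zeta^2+\sum g^{ij}(x)\eta_i\eta_j$. After shrinking $\mathcal O$, we extend $s$ smoothly to $M$, and the $g^{ij}$ to bounded functions on $\R^n$ with bounded derivatives. Put $K(x,\eta)=\sum\partial_sg^{ij}(x)\eta_i\eta_j$. Along $\Phi_t$, over $\mathcal O$,
\begin{equation}\label{flow}
\dot s=\frac{\zeta}{|\xi|_g},\qquad\ddot s=-\frac{K}{2|\xi|_g^2},\qquad\sum_{j=1}^{\sigma+1}|s^{(j)}|\gtrsim1.
\end{equation}
The last inequality holds for small $\mathcal O$ by the type condition and continuity.

Fix $\chi\in C_0^\infty(\mathcal O)$, and a compact neighborhood $\mathcal N\subset T^*\mathcal O\cap\{\frac12\leq|\xi|_g\leq2\}$ of the set $\{x\in\supp\chi,\ |\xi|_g=1\}$. A \emph{weight} is a bounded Borel function $m\geq0$ on $T^*M$ that vanishes outside $\mathcal N$. We write
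\[
\tau(m)=\sup_z\int_0^1m(\Phi_tz)^2\,dt.
\]
We say that $a\in S(\theta_0)$ is \emph{controlled by $m$} if
\[
|\partial^\alpha a(z')|\leq C_\alpha\theta_0^{-|\alpha|}m(z)\qquad\text{whenever }z\in\mathcal N,\ |z'-z|\leq\theta_0.
\]

\begin{lemma}\label{L:time}
For $0<\theta\leq4$, let $m_\theta=\one_{\mathcal N\cap\{|\zeta|\leq3\theta\}}$ and $\tilde m_\theta=(|K|+\theta)^{1/2}m_\theta$. Then $\tau(m_\theta)\lesssim\theta^{1/\sigma}$ and $\tau(\tilde m_\theta)\lesssim\theta$.
\end{lemma}

\begin{proof}
We may assume that $\theta$ is small. Fix a trajectory. By \eqref{flow} and the boundedness of the derivatives of $s$, we can cut $[0,1]$ into $O(1)$ intervals $I$ with the following property. If the trajectory meets $\mathcal N$ during $I$, then it stays over $\mathcal O$, and $|s^{(j)}|\gtrsim1$ throughout $I$ for one $j\in\{1,\dots,\sigma+1\}$. On such an interval the weights vanish outside $I'=\{t\in I:|\dot s|\leq6\theta\}$.

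If $j=1$, then $I'$ is empty. If $j\geq2$, the sublevel set estimate gives $|I'|\lesssim\theta^{1/(j-1)}\leq\theta^{1/\sigma}$. By Rolle's theorem $\dot s$ has at most $\sigma$ intervals of monotonicity in $I$, so $\int_{I'}|K|\,dt\lesssim\int_{I'}|\ddot s|\,dt\lesssim\theta$.
\end{proof}

\subsection{Decomposition in the normal frequency}
Let $u=\one_{[\lambda,\lambda+1/T]}(P)u$ with $\|u\|=1$, and regard $\tilde u=\chi u$ as a function on $\R^n$. By a partition of unity, Theorem \ref{T:L2} follows from
\begin{equation}\label{goal}
\|\tilde u(\cdot,0)\|_{L^2(\R^{n-1})}^2\lesssim\Theta\theta_0^{-1}.
\end{equation}
Choose an even $\psi_0\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let $\psi(t)=(\psi_0(t)-\psi_0(2t))\one_{t>0}$. For $\theta=2^j\theta_0\leq4$ with $j\geq1$, set
\[
v_0=\psi_0(hD_s/\theta_0)\tilde u,\qquad v_{\theta,\pm}=\psi(\pm hD_s/\theta)\tilde u.
\]
These multipliers sum to $1$ for $|\zeta|\leq2$, so the pieces sum to $\tilde u$ modulo $O(h^\infty)$ in every Sobolev norm.

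\begin{proposition}\label{P:trace}
We have $\|v_0(\cdot,0)\|^2\lesssim\Theta\theta_0^{-1}$, and
\[
\|v_{\theta,\pm}(\cdot,0)\|^2\lesssim
\begin{cases}
\Theta\theta^{-1}, & \theta\leq\theta_1,\\
\theta^{-1}, & \theta>\theta_1.
\end{cases}
\]
\end{proposition}

Since $\theta_1^{-1}\leq\Theta\theta_0^{-1}$, summing two geometric series gives \eqref{goal}. We will derive Proposition \ref{P:trace} from the following estimate for the mass of $u$.

\begin{proposition}\label{P:mass}
Let $a$ be controlled by a weight $m$. Then
\begin{equation}\label{mass1}
\|\Op(a)\tilde u\|^2\lesssim\tau(m)+O(h^\infty).
\end{equation}
If in addition $m$ vanishes for $|\zeta|>h^{1/4}$, then
\begin{equation}\label{mass2}
\|\beta(s/w)\Op(a)\tilde u\|^2\lesssim\Theta\,\tau(m)+O(h^\infty).
\end{equation}
\end{proposition}

\section{Proof of Theorem \ref{T:L2}}\label{S:L2}

We prove two lemmas, then Proposition \ref{P:mass}, and finally Proposition \ref{P:trace}.

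\subsection{Two lemmas}
If $\ell$ is a real affine function on $\R^{2n}$, then $\Op(\ell)$ is self-adjoint, and $[\Op(\ell),\Op(\ell')]=-ih\{\ell,\ell'\}$ is a scalar.

\begin{lemma}\label{L:gauss}
Let $X_1,\dots,X_N$ be quantizations of real affine functions, and let $\Omega>0$. Suppose that every set of $d$ indices contains a pair $j,k$ with $|[X_j,X_k]|\geq\Omega$. Then
\[
\Big\|\sum_{k=1}^Ne^{-X_k^2}\Big\|\leq d-1+N\Omega^{-\frac14}.
\]
\end{lemma}

\begin{proof}
Call $G\in L^2(\R^n)$ a Gaussian if it is the exponential of a complex quadratic polynomial. Gaussians span a dense subspace, and they are preserved by metaplectic operators and phase space translations \cite[Chapter 4]{Fol}. Unless $X_k$ is a scalar, a product of these unitary operators conjugates it to multiplication by $x_1$. It follows that $e^{-X_k^2}G$ is again a Gaussian, and that the spectral measure of $X_k$ in the state $G/\|G\|$ is a normal distribution. If $V_k$ is its variance, integration of $e^{-2x^2}$ against this distribution gives
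\[
\|e^{-X_k^2}G\|\leq(1+4V_k)^{-\frac14}\|G\|.
\]
These statements also hold for scalar $X_k$, with $V_k=0$.

Heisenberg's inequality says that $V_jV_k\geq\frac14|[X_j,X_k]|^2$. Hence at most $d-1$ indices satisfy $V_k<\Omega/2$. With $\Gamma=d-1+N\Omega^{-1/4}$, we obtain
\[
\sum_k\|e^{-X_k^2}G\|\leq\Gamma\|G\|\qquad\text{for every Gaussian }G.
\]
Because each $e^{-X_k^2}G$ is a Gaussian, this inequality can be iterated. Thus $A=\sum_ke^{-X_k^2}$ satisfies $\|A^jG\|\leq\Gamma^j\|G\|$ for all $j$. The spectral projection $\one_{(\Gamma,\infty)}(A)$ therefore annihilates every Gaussian, so it is zero.
\end{proof}

For Jacobi fields $Y,Z$ along a geodesic, the Wronskian $W(Y,Z)=\langle Y',Z\rangle-\langle Y,Z'\rangle$ is constant. The next lemma is a quantitative form of a classical argument with the index form.

\begin{lemma}\label{L:jacobi}
Let $d=n+\iota$, where $\iota\geq0$ is an integer, and let $t_1<\dots<t_d$ satisfy $t_{k+1}-t_k\geq1$. Let $\gamma$ be a unit-speed geodesic whose Morse index on $[t_1-1,t_d+1]$ is at most $\iota$. If $Y_1,\dots,Y_d$ are normal Jacobi fields along $\gamma$ with $Y_k(t_k)=0$ and $|Y_k'(t_k)|\geq\frac12$, then
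\[
\max_{j,k}|W(Y_j,Y_k)|\gtrsim d^{-2}.
\]
\end{lemma}

\begin{proof}
We may assume $|Y_k'(t_k)|=1$. Put $t_0=t_1-1$. On normal $H^1_0$ fields over $[t_0,t_d+1]$ consider the index form
\[
I(V,Z)=\int\big(\langle V',Z'\rangle-\langle R(V,\gamma')\gamma',Z\rangle\big)\,dt.
\]
Let $E_-$ be the span of its Dirichlet eigenfields with negative eigenvalue. Then $\dim E_-\leq\iota$, and $I\geq0$ on the $L^2$ orthogonal complement of $E_-$.

For $c\in\R^d$ let $V=\sum_kc_k\one_{[t_0,t_k]}Y_k$. This field is continuous and vanishes for $t\geq t_d$. The requirements $V(t_0)=0$ and $V\perp E_-$ are at most $d-1$ linear conditions, so we can satisfy them with $|c|=1$. Integration by parts gives
\begin{equation}\label{index}
I(V,Z)=\sum_kc_k\langle Y_k'(t_k),Z(t_k)\rangle,\qquad Z\in H_0^1.
\end{equation}
Since $V(t_k)=\sum_{j>k}c_jY_j(t_k)$, it follows that
\[
I(V,V)=\sum_{k<j}c_kc_jW(Y_k,Y_j)\leq d\max_{j,k}|W(Y_j,Y_k)|.
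\]

Choose $k$ with $c_k^2\geq1/d$. Let $Z=(1-|t-t_k|)_+E(t)$, where $E$ is parallel and $E(t_k)=Y_k'(t_k)$. Split $Z=Z_++Z_-$ with $Z_-\in E_-$ and $Z_+\perp E_-$. By \eqref{index}, $I(V,Z_+)=I(V,Z)=c_k$. As the curvature is bounded,
\[
I(Z_+,Z_+)=I(Z,Z)-I(Z_-,Z_-)\leq I(Z,Z)+C\|Z\|^2\lesssim1.
\]
The Cauchy--Schwarz inequality for $I$ on $E_-^\perp$ now gives $d^{-1}\leq c_k^2\lesssim I(V,V)$.
\end{proof}

\subsection{Proof of Proposition \ref{P:mass}}
Let $B$ be either $\Op(a)\chi$ or $\beta(s/w)\Op(a)\chi$. The function $q(\mu)=\int_0^1e^{-it\mu}dt$ satisfies $|q|\geq\frac12$ on $[0,1]$. Hence $f=q(T(P-\lambda))^{-1}u$ has norm at most $2$, and $u=T^{-1}\int_0^Te^{it\lambda}U(t)f\,dt$. Consequently
\begin{equation}\label{average}
\|Bu\|^2\leq\frac1T\int_0^T\|BU(t)f\|^2\,dt.
\end{equation}

\smallskip
\emph{Step 1: decomposition into boxes.}
Let $\{\chi_l\}$ be a finite partition of unity subordinate to charts of $M$, and let $\tilde\chi_l$ be cutoffs in these charts equal to $1$ near $\supp\chi_l$. Choose $0\leq\varphi\in C_0^\infty((-1,1)^n)$ whose integer translates sum to $1$, and $\tilde\varphi\in C_0^\infty(\R^{2n})$ equal to $1$ on $[-2,2]^{2n}$. For $\nu=(l,z_\nu)$ with $z_\nu=(x_\nu,\xi_\nu)\in r\mathbb Z^{2n}$, define
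\[
f_\nu=\varphi\Big(\frac{x-x_\nu}{r}\Big)\varphi\Big(\frac{hD-\xi_\nu}{r}\Big)\chi_lf,\qquad
\tilde\varphi_\nu(z)=\tilde\varphi\Big(\frac{z-z_\nu}{r}\Big),\qquad
\Pi_\nu=\tilde\chi_l\Op(\tilde\varphi_\nu).
\]
Here $f_\nu\in L^2(\R^n)$ and $\Pi_\nu:L^2(\R^n)\to L^2(M)$. Since $f$ is microlocalized on $|\xi|_g=1$, we need only keep the $O(h^{-n})$ indices for which $z_\nu$ lies in a small fixed neighborhood of $\{x\in\supp\chi_l,\ |\xi|_g=1\}$. Then
\[
U(t)f=\sum_\nu u_\nu(t)+O(h^\infty),\qquad u_\nu(t)=U(t)\Pi_\nu f_\nu,\qquad\sum_\nu\|f_\nu\|^2\lesssim1.
\]

Let $D_\nu$ be the ball of radius $Cr$ about $z_\nu$. By Lemma \ref{L:egorov}, $u_\nu(t)=\Op(b_{\nu,t})u_\nu(t)+O(h^\infty)$ for a symbol $b_{\nu,t}\in S(h^\epsilon r)$ supported in $\Phi_t(D_\nu)$. This set has diameter $O(h^{-\epsilon}r)=o(\theta_0)$.

If $\dist(D_\nu,D_{\nu'})\geq r$, the images of these balls under $\Phi_t$ are at distance $\gtrsim h^\epsilon r=h^{1/2-3\epsilon}$. The operator $\Op(a)\chi$ does not enlarge supports of symbols, modulo $O(h^\infty)$. The function $\beta(s/w)^2$ is an integrable superposition of the functions $e^{i\mu s/w}$ with $|\mu|\leq2$, and conjugation by these translates symbols by at most $2h/w=2h^{1/2-\epsilon}$. Hence $\langle Bu_\nu(t),Bu_{\nu'}(t)\rangle=O(h^\infty)$. For each $\nu$ this covers all but $O(1)$ indices $\nu'$, and so
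\begin{equation}\label{orth}
\|BU(t)f\|^2\lesssim\sum_\nu\|Bu_\nu(t)\|^2+O(h^\infty).
\end{equation}

\smallskip
\emph{Step 2: a single box.}
Let $z=\Phi_tz_\nu$ and $m_\nu(t)=m(z)$. If $z\notin\mathcal N$, then $\chi u_\nu(t)=O(h^\infty)$. If $z\in\mathcal N$, let $\tilde a$ be the product of $a$ and a cutoff in $S(\theta_0)$ that is supported within $\theta_0$ of $z$ and equals $1$ within $\theta_0/2$ of $z$. Replacing $a$ by $\tilde a$ changes $Bu_\nu(t)$ by $O(h^\infty)$. Since $\tilde a\in m_\nu(t)S(\theta_0)$, in either case
\[
\|\Op(a)\chi u_\nu(t)\|\lesssim m_\nu(t)\|f_\nu\|+O(h^\infty).
\]
With \eqref{average} and \eqref{orth}, this proves \eqref{mass1}.

From now on $B=\beta(s/w)\Op(a)\chi$, and $m$ vanishes for $|\zeta|>h^{1/4}$. The commutator $[s,\Op(\tilde a)]=ih\Op(\partial_\zeta\tilde a)$ has norm $O(m_\nu(t)h/\theta_0)$, and $h/(w\theta_0)\leq h^{7\epsilon}$. By \eqref{quasi},
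\begin{equation}\label{single}
\|Bu_\nu(t)\|\lesssim m_\nu(t)\big(\|\beta(s/w)u_\nu(t)\|+h^{7\epsilon}\|f_\nu\|\big)+O(h^\infty).
\end{equation}
If $|s(z)|>\theta_0$, then $\beta(s/w)u_\nu(t)=O(h^\infty)$, by the localization of $u_\nu(t)$ and the decay of $\beta$. So the first term in \eqref{single} matters only for $t$ in
\[
I_\nu=\{t\in[0,T]:m_\nu(t)\neq0,\ |s(\Phi_tz_\nu)|\leq\theta_0\}.
\]

\smallskip
\emph{Step 3: linearization.}
Regard $s$ as a function on $T^*M$ and let $s_t=s\circ\Phi_t$. In the chart of $\nu$, let $\ell_t$ be the first order Taylor polynomial of $s_t$ at $z_\nu$, and put $X_t=\Op(\ell_t)$. We claim that
\begin{equation}\label{intertwine}
\|sU(t)\Pi_\nu-U(t)\Pi_\nu X_t\|\lesssim h^{2\epsilon}w.
\end{equation}
Indeed, after cutting $s$ off to a neighborhood of $|\xi|_g=1$, Lemma \ref{L:egorov} with $\kappa=1$ gives
\[
U(-t)sU(t)\Pi_\nu=\tilde\chi_l\Op(s_t)\Op(\tilde\varphi_\nu)+O(h^{1-2\epsilon}).
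\]
On $D_\nu$, Taylor's formula gives $|\partial^\alpha(s_t-\ell_t)|\leq C_\alpha h^{-2\epsilon}r^{2-|\alpha|}$. Hence $\Op(s_t-\ell_t)\Op(\tilde\varphi_\nu)=O(h^{-2\epsilon}r^2)$. Finally,
\[
[X_t,\Op(\tilde\varphi_\nu)]=-ih\Op(\{\ell_t,\tilde\varphi_\nu\})=O(h^{1-\epsilon}r^{-1}).
\]
The three errors are $O(h^{1-2\epsilon})$, $O(h^{1-10\epsilon})$ and $O(h^{1/2+3\epsilon})$, which proves \eqref{intertwine}. Applying \eqref{quasi} with $J=U(t)\Pi_\nu$, we get
\begin{equation}\label{linear}
\|\beta(s/w)u_\nu(t)\|\lesssim\|\beta(X_t/w)f_\nu\|+h^{2\epsilon}\|f_\nu\|.
\end{equation}

\smallskip
\emph{Step 4: summing over visits.}
We claim that if $t_1<\dots<t_N$ belong to $I_\nu$ and $t_{k+1}-t_k\geq1$, then
\begin{equation}\label{visits}
\sum_{k=1}^N\|\beta(X_{t_k}/w)f_\nu\|^2\lesssim(1+\iota(T))\|f_\nu\|^2.
\end{equation}
Let $d=n+\iota(T)$. We have $N\leq T+1$, and we may assume $d\leq N$.

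The point $\Phi_{t_1}z_\nu$ lies within $O(h^{1/4})$ of a point with $s=\zeta=0$, which we write as $\Phi_{t_1}z_*$. The geodesic $\gamma$ with initial data $z_*=(x_*,\xi_*)$ is tangent to $\tilde\Sigma$ at time $t_1$. Its Morse index on $[t_1-1,t_N+1]$, and hence on any subinterval, is at most $\iota(T)$. Moreover,
\[
\dist(\Phi_tz_*,\Phi_tz_\nu)\lesssim h^{\frac14-\epsilon},\qquad0\leq t\leq T.
\]
Let $Y_k$ be the normal Jacobi field along $\gamma$ for which $Y_k(t_k)=0$ and $Y_k'(t_k)$ is the component of $\nabla s$ orthogonal to $\gamma'(t_k)$. Since $|\zeta|\leq h^{1/4}$ at $\Phi_{t_k}z_\nu$, we have $|Y_k'(t_k)|\geq\frac12$.

The Hamiltonian vector field of $s$ is the vertical field $-ds$. Moving $\Phi_{t_j}z_*$ along it varies $\gamma$ by the Jacobi field $-Y_j/|\xi_*|_g$. As $\Phi_t$ is symplectic,
\[
|\xi_*|_g\,|\{s_{t_j},s_{t_k}\}(z_*)|=|\langle\nabla s,Y_j(t_k)\rangle|=|\langle Y_k'(t_k),Y_j(t_k)\rangle|=|W(Y_k,Y_j)|.
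\]
The gradient of $\{s_{t_j},s_{t_k}\}$ is $O(h^{-3\epsilon})$, so the values of this bracket at $z_*$ and $z_\nu$ differ by $O(h^{1/4-4\epsilon})=o(T^{-2})$. Its value at $z_\nu$ is $\{\ell_{t_j},\ell_{t_k}\}$. By Lemma \ref{L:jacobi}, every set of $d$ indices therefore contains a pair with
\[
|[X_{t_j},X_{t_k}]|\gtrsim hT^{-2}.
\]
Apply Lemma \ref{L:gauss} to the operators $X_{t_k}/(Tw)$, with $\Omega\approx hT^{-4}w^{-2}=h^{-2\epsilon}T^{-4}$. Then $N\Omega^{-1/4}\leq1$. Since $\beta(\mu)^2\lesssim e^{-\mu^2/T^2}+T^{-2}$, we obtain \eqref{visits}.

Using \eqref{visits} separately for even and odd $k$, we find
\[
\int_{I_\nu}m_\nu(t)^2\|\beta(X_t/w)f_\nu\|^2dt
\leq\tau(m)\sum_{k\in\mathbb Z}\ \sup_{t\in I_\nu\cap[k,k+1]}\|\beta(X_t/w)f_\nu\|^2
\lesssim\tau(m)(1+\iota(T))\|f_\nu\|^2.
\]
The remaining terms in \eqref{single} and \eqref{linear} contribute $O(Th^{4\epsilon}\tau(m)\|f_\nu\|^2)+O(h^\infty)$ to $\int_0^T\|Bu_\nu(t)\|^2dt$. Summing in $\nu$ and using \eqref{average} and \eqref{orth} proves \eqref{mass2}. \qed

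\subsection{Proof of Proposition \ref{P:trace}}
For $f\in\mathcal S(\R^n)$, write $f(s)=f(\cdot,s)$, and let $\langle\cdot,\cdot\rangle_y$ be the inner product of $L^2(\R^{n-1})$. If the spectrum of $f$ for $hD_s$ lies in $\{|\zeta|\leq4\theta\}$, Bernstein's inequality gives
\begin{equation}\label{bernstein}
\|f(0)\|^2\lesssim h^{-1}\theta\|f\|^2.
\end{equation}
Multiplication by $\beta(s/w)$ preserves the trace at $s=0$, and enlarges this spectrum by at most $h/w=o(\theta_0)$. The symbol $\psi_0(\zeta/\theta_0)$ is controlled by $m_{\theta_0}$. Thus \eqref{bernstein}, \eqref{mass2}, Lemma \ref{L:time} and \eqref{scales} give
\[
\|v_0(0)\|^2\lesssim h^{-1}\theta_0\|\beta(s/w)v_0\|^2\lesssim\Theta h^{-1}\theta_0^{1+\frac1\sigma}=\Theta\theta_0^{-1}.
\]

For the other pieces we use the equation. Put
\[
Q=\sum_{i,j}hD_{y_i}\,g^{ij}\,hD_{y_j},\qquad L=(hD_s)^2+Q-1.
\]
Then $\|L\tilde u\|\lesssim h$ and $\|(hD)^\alpha\tilde u\|\leq C_\alpha$.

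\begin{lemma}\label{L:flux}
If the spectrum of $f\in\mathcal S(\R^n)$ for $hD_s$ lies in $[\theta/3,3\theta]$, then
\[
\theta\|f(0)\|^2\lesssim h^{-1}\int|\langle Lf(s),f(s)\rangle_y|\,ds.
\]
\end{lemma}

\begin{proof}
Let $\mathcal J(s)=\operatorname{Re}\langle hD_sf(s),f(s)\rangle_y$. Since $Q$ is symmetric for each $s$, we have $\mathcal J'=-h^{-1}\operatorname{Im}\langle Lf,f\rangle_y$. It therefore suffices to show that $\theta\|f(0)\|^2\lesssim\sup|\mathcal J|$. The function $f_1=\beta(\frac{\theta s}{6h})f$ has spectrum in $[\theta/6,4\theta]$. As $\beta$ is real,
\[
\frac\theta6\|f_1\|^2\leq\langle hD_sf_1,f_1\rangle=\int\beta\Big(\frac{\theta s}{6h}\Big)^2\mathcal J(s)\,ds\lesssim\frac h\theta\sup|\mathcal J|.
\]
Now apply \eqref{bernstein} to $f_1$, noting that $f_1(0)=f(0)$.
\end{proof}

By the symmetry $s\mapsto-s$, it is enough to consider $v=v_{\theta,+}$. Taylor's formula in the kernel of the commutator gives
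\[
[g^{ij},\psi(hD_s/\theta)]=\frac{ih}{\theta}(\partial_sg^{ij})\psi'(hD_s/\theta)+O(h^2\theta^{-2}),
\]
and the same holds for the $y$ derivatives of $g^{ij}$. Let $\chi_0(\eta)$ be a real cutoff equal to $1$ on a large ball. Since $h^2\theta^{-2}\leq h$ and $\tilde u$ is localized in frequency,
\begin{equation}\label{Lv}
Lv=\frac{ih}{\theta}\Op(\chi_0^2K)\psi'(hD_s/\theta)\tilde u+O(h).
\end{equation}
Factor $\chi_0^2K=k_1k_2$, where
\[
k_1=\chi_0\,(K^2+\theta^2)^{\frac14},\qquad k_2=\chi_0\,K(K^2+\theta^2)^{-\frac14}.
\]
The chain rule gives
\begin{equation}\label{kbounds}
|\partial^\alpha k_i|\leq C_\alpha(|K|+\theta)^{\frac12}\theta^{-|\alpha|},\qquad\nabla k_i\in\theta^{-\frac12}S(\theta).
\end{equation}
For each $s$, the $\Op(k_i)$ are self-adjoint Weyl operators in $y$. By the second bound in \eqref{kbounds}, $\Op(k_1)\Op(k_2)=\Op(\chi_0^2K)+O(h/\theta)$. Put $a_1=k_1\psi(\zeta/\theta)$ and $a_2=k_2\psi'(\zeta/\theta)$. By the first bound in \eqref{kbounds}, these symbols are controlled by $\tilde m_\theta$. Our choice of quantization and \eqref{Lv} give
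\begin{equation}\label{factor}
\Op(k_1)v=\Op(a_1)\tilde u,\qquad Lv=\frac{ih}{\theta}\Op(k_1)\Op(a_2)\tilde u+O(h).
\end{equation}
Also $\|v\|^2\lesssim\theta^{1/\sigma}$, by \eqref{mass1} and Lemma \ref{L:time}.

If $\theta>\theta_1$, apply Lemma \ref{L:flux} to $v$. By \eqref{factor}, \eqref{mass1} and Lemma \ref{L:time},
\[
\theta\|v(0)\|^2\lesssim\theta^{-1}\|\Op(a_1)\tilde u\|\,\|\Op(a_2)\tilde u\|+\|v\|\lesssim1.
\]

If $\theta\leq\theta_1$, apply Lemma \ref{L:flux} to $bv$, where $b=\beta(s/w)$. The function $b$ commutes with $Q$ and $\Op(k_1)$, and $\|[(hD_s)^2,b]v\|\lesssim h\theta w^{-1}\|v\|$ because $h/w\leq\theta$. Hence
\[
\theta\|v(0)\|^2\lesssim\theta^{-1}\|b\Op(a_1)\tilde u\|\,\|b\Op(a_2)\tilde u\|+\|v\|+\theta w^{-1}\|v\|^2.
\]
The first term is $O(\Theta)$ by \eqref{mass2} and Lemma \ref{L:time}. By \eqref{scales}, $\theta_1^{1/\sigma}\leq h^{15\epsilon}$ and $\theta_1^{1+1/\sigma}w^{-1}\leq h^{5\epsilon}$, so the other two terms are $O(\Theta)$ as well. This proves Proposition \ref{P:trace}, and with it Theorem \ref{T:L2}. \qed

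\section{Proof of Theorem \ref{T:main}}\label{S:main}

Assume now that $M$ has no conjugate points. As $N_p(\lambda,\delta)$ increases with $\delta$, it suffices to treat large $\lambda$ and $\delta=1/T$ with $1\leq T\leq c_0\log\lambda$. The exponent $\rho_\sigma(p)$ is affine in $1/p$ on each of $[2,p_c]$ and $[p_c,\infty]$. By H\"older's inequality, we need only consider $p=2$, $p_c$ and $\infty$. The case $p=2$ is Theorem \ref{T:L2}, since $\iota(T)=0$.

Fix an even $F\in\mathcal S(\R)$ with $F\geq\one_{[-1,1]}$ and $\supp\widehat F\subset(-1,1)$. Let $\phi\in C_0^\infty(\R)$ be even, equal to $1$ near $0$, and supported where $|t|$ is less than the injectivity radius. Write
\[
F(T(\lambda-\mu))=F_0(\mu)+F_1(\mu),\qquad F_0(\mu)=\frac1{2\pi T}\int\phi(t)\widehat F(t/T)e^{it(\lambda-\mu)}\,dt.
\]
Then
\begin{equation}\label{multipliers}
T|F_0(\mu)|+|F_1(\mu)|\leq C_N(1+|\lambda-\mu|)^{-N},\qquad N=1,2,\dots.
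\end{equation}
We use the following known kernel estimates.

\begin{lemma}[\cite{Ber,Bon,HT15,Sog}]\label{L:kernel}
If $M$ has no conjugate points, there is $C_1$ such that, for $1\leq T\leq\log\lambda$,
\begin{equation}\label{long}
|F_1(P)(x,x')|\lesssim\lambda^{\frac{n-1}{2}}e^{C_1T}.
\end{equation}
If $d=d_g(x,x')$ is sufficiently small, then
\begin{equation}\label{short}
F_0(P)(x,x')=\frac{\widehat F(0)\lambda^{n-1}}{(2\pi)^nT}\Big(\int_{S^{n-1}}e^{i\lambda d\omega_1}\,dS(\omega)+O\big((d+\lambda^{-1})(1+\lambda d)^{-\frac{n-1}{2}}\big)\Big).
\end{equation}
\end{lemma}

Here \eqref{long} is B\'erard's estimate, in the form used in \cite{HT15}. Its validity without conjugate points in all dimensions is due to \cite{Bon}; see also \cite{Kee}. Formula \eqref{short} comes from the short-time Hadamard parametrix \cite{Sog}, and is uniform in $T$ because $\phi\widehat F(\cdot/T)$ is bounded in $C_0^\infty$. We decrease $c_0$ so that $e^{C_1T}\leq\lambda^\epsilon$.

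For a bounded function $H$ and a partition of $[0,\infty)$ into intervals $I$, the spectral theorem gives
\begin{equation}\label{bands}
\|\RS H(P)\RS^*\|_{L^{p'}\to L^p}\leq\sum_I\sup_I|H|\;\|\RS\one_I(P)\|_{L^2\to L^p}^2.
\end{equation}
By the $TT^*$ argument,
\[
N_p(\lambda,T^{-1})^2\leq\|\RS F_0(P)\RS^*\|_{L^{p'}\to L^p}+\|\RS F_1(P)\RS^*\|_{L^{p'}\to L^p}.
\]
For $p\in\{p_c,\infty\}$, the first term is $O(T^{-1}\lambda^{2\rho_\sigma(p)})$ by \eqref{multipliers}, \eqref{bands} with unit intervals, and Theorem \ref{T:universal}.

For the second term, \eqref{long} gives
\[
\|\RS F_1(P)\RS^*\|_{L^1\to L^\infty}\lesssim\lambda^{\frac{n-1}{2}+\epsilon},
\]
which is enough for $p=\infty$. On the other hand, \eqref{multipliers}, \eqref{bands} and Theorem \ref{T:L2} with $T=1$ give
\[
\|\RS F_1(P)\RS^*\|_{L^2\to L^2}\lesssim\lambda^{\frac{\sigma}{2\sigma+1}}\leq\lambda^{\frac12-8\epsilon}.
\]
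Interpolating these two bounds with weights $\frac1n$ and $\frac{n-1}{n}$, we get
\[
\|\RS F_1(P)\RS^*\|_{L^{p_c'}\to L^{p_c}}\lesssim\lambda^{\frac{n-1}{n}-3\epsilon}\lesssim T^{-1}\lambda^{2\rho_\sigma(p_c)}.
\]
This proves Theorem \ref{T:main}. \qed

\section{Proof of Corollary \ref{C:sharp}}\label{S:sharp}

We first show that, for large $\lambda$ and $1\leq T\leq c_0\log\lambda$,
\begin{equation}\label{smoothlower}
\|\RS F(T(\lambda-P))\RS^*\|_{L^{p'}\to L^p}\gtrsim T^{-1}\lambda^{2\rho_\sigma(p)}.
\end{equation}
The kernel of this operator is real. If it is at least $H>0$ on a product $\Sigma_1\times\Sigma_2$, then testing on indicator functions shows that the norm is at least $H|\Sigma_1|^{1/p}|\Sigma_2|^{1/p}$.

For $p\geq p_c$, let $\Sigma_1=\Sigma_2$ be a ball in $\Sigma$ of radius $c/\lambda$, with $c$ small. Lemma \ref{L:kernel} gives $H\approx\lambda^{n-1}/T$, and \eqref{smoothlower} follows.

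For $p\leq p_c$, let $\gamma$ have contact of order $\sigma$ at an interior point $\gamma(0)$ of $\Sigma$. Fix a small $t_*>0$, and use polar coordinates $(t,\omega)$ centered at $\gamma(-t_*)$. Here $t+t_*$ is the distance to the center, and $\omega=(\omega',\omega_{n-1})\in\R^{n-1}$ is a chart of the sphere in which $\gamma(t)=(t,0)$. By the Gauss lemma, points $x_i=(t_i,\omega^i)$ near $\gamma(0)$ with $t_1>t_2$ satisfy
\begin{equation}\label{distance}
0\leq d_g(x_1,x_2)-(t_1-t_2)\lesssim\frac{|\omega^1-\omega^2|^2}{t_1-t_2}.
\end{equation}
After a linear change in $\omega$, $\Sigma$ is locally a smooth graph $\omega_{n-1}=G(t,\omega')$, with $G(t,0)=O(|t|^{\sigma+1})$.

Put $\ell=\lambda^{-1/(2\sigma+1)}$. For a small fixed $c>0$, define subsets of $\Sigma$ by
\begin{align*}
\Sigma_1&=\big\{c\ell\leq t\leq2c\ell,\ \ |\omega'|\leq c\ell^{\sigma+1},\ \ \dist\big(\lambda t-\tfrac{(n-1)\pi}{4},2\pi\mathbb Z\big)\leq\tfrac1{10}\big\},\\
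\Sigma_2&=\big\{c\ell\leq-t\leq2c\ell,\ \ |\omega'|\leq c\ell^{\sigma+1},\ \ \dist(\lambda t,2\pi\mathbb Z)\leq\tfrac1{10}\big\}.
\end{align*}
Both have measure $\approx\ell^{1+(n-2)(\sigma+1)}$, and $|\omega|\lesssim c\ell^{\sigma+1}$ on them. On $\Sigma_1\times\Sigma_2$ the right side of \eqref{distance} is $O(c\ell^{2\sigma+1})=O(c/\lambda)$. Thus, if $c$ is small, the distance $d$ satisfies $d\approx\ell$ and $\cos(\lambda d-\frac{(n-1)\pi}{4})\geq\frac12$ there. Recall that
\[
\int_{S^{n-1}}e^{i\mu\omega_1}\,dS(\omega)=2\Big(\frac{2\pi}{\mu}\Big)^{\frac{n-1}{2}}\Big(\cos\big(\mu-\tfrac{(n-1)\pi}{4}\big)+O(\mu^{-1})\Big).
\]
Since $\ell^{-(n-1)/2}\geq\lambda^{8\epsilon}$, the term \eqref{short} dominates \eqref{long}, and we may take
\[
H\approx T^{-1}(\lambda/\ell)^{\frac{n-1}{2}}=T^{-1}\ell^{-(n-1)(\sigma+1)}.
\]
This gives \eqref{smoothlower} for $p\leq p_c$.

Finally, let $A$ be a large constant, $C_0=2A/c_0$, and $T=2A/\delta$, so that $1\leq T\leq c_0\log\lambda$. Apply \eqref{smoothlower} at the frequency $\lambda'=\lambda+\delta/2$. We bound its left side by \eqref{bands}, using the interval $[\lambda,\lambda+\delta]$ and cutting its complement into intervals of length at most $1/T$. On the complement $|T(\lambda'-\mu)|\geq A$. The intervals that meet $[0,\lambda/2]$ contribute $O(\lambda^{-\infty})$, and Theorem \ref{T:main} applies to the others. By the rapid decay of $F$,
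\[
T^{-1}\lambda^{2\rho_\sigma(p)}\lesssim N_p(\lambda,\delta)^2+A^{-1}T^{-1}\lambda^{2\rho_\sigma(p)}+O(\lambda^{-\infty}),
\]
with constants independent of $A$. We fix $A$ so large that the last two terms can be absorbed. Then $N_p(\lambda,\delta)^2\gtrsim\delta\lambda^{2\rho_\sigma(p)}$, which together with \eqref{main} proves the corollary. \qed

\end{document}
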